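\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\GF{{\rm GF}}
\def\PG{{\rm PG}}
\def\tr{{\rm tr}}

\begin{document}

\title{Short proofs for relative $m$--ovoids of elliptic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cossidente and Pavese proved that every proper relative $m$--ovoid of the elliptic quadric $\cQ^-(2n+1,q)$ is a relative hemisystem, so that $q$ is even, and that for even $q$ the quadric $\cQ^-(4n+1,q)$ has relative hemisystems admitting ${\rm PSp}(2n,q^2)$. We give simpler proofs of both theorems. The first is read off from three generators after averaging over a group, and needs no double counting. For the second, we describe the hemisystems by a trace equation and find, in each generator, a translation exchanging the hemisystem with its complement. As an application, we identify the strongly regular graphs that arise when $q=2$.
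\end{abstract}

\section{Introduction}

Relative hemisystems go back to Penttila and Williford \cite{PW}, who used them to build primitive $Q$--polynomial association schemes. Their setting is the Hermitian surface $\cH(3,q^2)$, $q$ even, with a symplectic subgeometry $\cW(3,q)$. Each point outside the subgeometry lies on $q$ lines of the surface that miss the subgeometry, and a relative hemisystem is a set of such lines containing half of those on each point. Bamberg and Lee \cite{BL} showed that one half is the only proportion, other than $0$ and $1$, that can be achieved at all these points at once.

Cossidente and Pavese \cite{CP} dualized the problem and extended it to elliptic quadrics of any rank, under the name of {\em relative $m$--ovoids}. Their main theorem \cite[Theorem 2.4]{CP} says that the proportion must again be one half. Its proof finds, by separate double counts, the size of a relative $m$--ovoid and of several kinds of hyperplane section, and adds these numbers over a pencil in three cases. They also construct relative hemisystems of $\cQ^-(4n+1,q)$, for $q$ even and $n\ge2$ \cite[Theorem 3.3]{CP}. That proof determines the orbits of ${\rm PSp}(2n,q^2)$ on points and on lines. It relies on a maximal subgroup theorem, the Klein correspondence, the examples of \cite{PW}, and a result on $m$--ovoids obtained by field reduction. We know of no other proof of either theorem in arbitrary rank.

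Here we prove both theorems from the basic properties of quadratic forms. For the first, we turn a relative $m$--ovoid into a function with sum zero on every generator, and average it over the stabilizer of two points. Only three unknown values remain, and three generators show, one after another, that each is zero. For the second, the main point is that an alternating form in odd dimension has a radical of odd dimension. This argument uses no group, and it proves the case $n=1$, due to \cite{PW}, together with the others.

Some of the ingredients are borrowed. The pair of points that we stabilize is the pair of cone vertices used in \cite{CP}, and field reduction from $\GF(q^2)$ is also the starting point of the construction there. Bamberg, Devillers and Schillewaert \cite{BDS} used weighted point sets to reprove the hemisystem theorem for generalized quadrangles of order $(s,s^2)$. Summing a weighted set over a subgroup is a standard device; see \cite[Section 3]{BDI}. The examples of \cite{PW} were reproved by a group--theoretic criterion in \cite{BLS} and given coordinates in \cite{MS}. Nagy and Smaldore \cite{NS} describe closely related graphs by trace conditions.

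Section \ref{relative} contains the proof of the main theorem, Section \ref{family} the construction, and Section \ref{appl} the application to strongly regular graphs.

An $n$--space is a subspace of projective dimension $n$. Results of \cite{CP} are numbered as in its arXiv version. We use {\em Witt's theorem} in the following form \cite{T}: if a quadratic form has a non--degenerate polar form, then every linear bijection between two subspaces that preserves the quadratic form extends to an isometry of the whole space.

\section{Relative $m$--ovoids of $\cQ^-(2n+1,q)$}\label{relative}

Let $\cQ^-=\cQ^-(2n+1,q)$ be an elliptic quadric with polarity $\perp$. Its {\em generators} are the $(n-1)$--spaces it contains, and each of its $(n-2)$--spaces lies on $q^2+1$ generators. Fix a point $N\notin\cQ^-$, so that $\Sigma=N^\perp$ meets $\cQ^-$ in a parabolic quadric $\cQ$, and put $\cX=\cQ^-\setminus\cQ$. A generator not contained in $\cQ$ has $q^{n-1}$ points in $\cX$.

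	\begin{defin}
A set $\cR\subseteq\cX$ is a {\em relative $m$--ovoid} if $|g\cap\cR|=m$ for each generator $g\not\subseteq\cQ$. It is {\em proper} if $0<m<q^{n-1}$, and it is a {\em relative hemisystem} if $|\cR|=|\cX|/2$.
	\end{defin}

There are no proper examples for $n=1$, so in this section $n\ge2$. For $P\in\cX$, the line $NP$ is not tangent to $\cQ^-$, and so it meets $\cQ^-$ in exactly one further point $P^\tau$. The map $\tau$, which is the reflection with centre $N$, divides $\cX$ into pairs of non--collinear points.

Given two non--collinear points $P,P'$ of $\cQ^-$, we divide the points of $\cQ^-$ into four classes:
\begin{itemize}
\item $\Omega_0=\{P,P'\}$;
\item $\Omega_1$, the other points lying in exactly one of $P^\perp$ and $P'^\perp$;
\item $\Omega_2$, the points lying in neither;
\item $\cE$, the points lying in both.
\end{itemize}
Let $G$ be the group of projectivities preserving $\cQ^-$ and $\{P,P'\}$. It preserves each class.

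	\begin{lemma}\label{orbits}
The group $G$ is transitive on each of $\Omega_0$, $\Omega_1$ and $\Omega_2$.
	\end{lemma}
	\begin{proof}
Write the quadratic form as $x_1y_1+\dots+x_ny_n+z^{q+1}$, with $x_i,y_i\in\GF(q)$ and $z\in\GF(q^2)$, where $P$ and $P'$ are the coordinate points of $x_1$ and $y_1$. The group $G$ contains the interchange of $x_1$ and $y_1$. For $\alpha\in\GF(q^2)^*$, it also contains the map multiplying $z$ by $\alpha$ and every $x_i$ by $\alpha^{q+1}$, which is an arbitrary element of $\GF(q)^*$. Hence any point of $\Omega_1$ can be moved to a point with $(x_1,y_1)=(1,0)$, and any point of $\Omega_2$ to one with $(x_1,y_1)=(1,1)$. In either case the component in $\langle P,P'\rangle^\perp$ is a non--zero vector on which the form takes the value $-x_1y_1$. By Witt's theorem, the isometries of $\langle P,P'\rangle^\perp$ are transitive on such vectors.
	\end{proof}

	\begin{theorem}\label{main}
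If $\cQ^-(2n+1,q)$ has a proper relative $m$--ovoid $\cR$, then $q$ is even, $m=q^{n-1}/2$, and $\cR$ is a relative hemisystem.
	\end{theorem}
	\begin{proof}
Put $\theta=m/q^{n-1}$. Let $f$ be the real function equal to $1-\theta$ on $\cR$, to $-\theta$ on $\cX\setminus\cR$, and to $0$ on $\cQ$. It has sum zero on every generator of $\cQ^-$.

Take $P\in\cX$ and $P'=P^\tau$. Since $N$ is on the line $PP'$, we have $\cE\subseteq\cQ$. Thus the average
$$\bar f(Y)=\frac1{|G|}\sum_{\gamma\in G}f(Y^\gamma)$$
vanishes on $\cE$, and it still has sum zero on every generator. By Lemma \ref{orbits} it has a constant value $c_i$ on each $\Omega_i$. Let $g_0$ be a generator through $P$, and let $\sigma=g_0\cap P'^\perp$, a hyperplane of $g_0$ contained in $\cE$.
\begin{enumerate}
\item[a)] Choose a generator $g_2$ through $\sigma$ other than $\langle\sigma,P\rangle$ and $\langle\sigma,P'\rangle$. Being maximal, it lies in neither $P^\perp$ nor $P'^\perp$, so it meets both exactly in $\sigma$. Then $g_2\setminus\sigma\subseteq\Omega_2$, and hence $c_2=0$.
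\item[b)] As $n\ge2$, there is a point $Y\in g_0\setminus\sigma$ other than $P$, and $Y\in\Omega_1$. Choose a generator $g_1$ meeting $g_0$ in a hyperplane of $g_0$ that contains $Y$ but not $P$. Then $P\notin g_1$, and $P'\notin g_1$ since $Y\notin P'^\perp$. So $g_1$ meets $\Omega_1$ and misses $\Omega_0$, and hence $c_1=0$.
\item[c)] The generator $g_0$ meets $\Omega_0$, and hence $c_0=0$.
\end{enumerate}
Since $2c_0=f(P)+f(P')$, we have proved that
\begin{equation}\label{pair}
|\cR\cap\{P,P^\tau\}|=2\theta\qquad\mbox{for every }P\in\cX .
\end{equation}
The left side is an integer and $0<\theta<1$, so $2\theta=1$. Therefore $q^{n-1}=2m$ is even, and $\cR$ contains exactly one point of each pair $\{P,P^\tau\}$.
	\end{proof}

	\begin{remark}
{\rm The theorem fails for hyperbolic quadrics \cite[Remark 2.5]{CP}. There $\sigma$ lies on only two generators, so the generator $g_2$ does not exist.}
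	\end{remark}

Equation (\ref{pair}) also gives \cite[Corollary 2.6]{CP}.

	\begin{cor}\label{inv}
If $\cR$ is a relative hemisystem, then $\cR^\tau=\cX\setminus\cR$.
	\end{cor}

\section{Relative hemisystems of $\cQ^-(4n+1,q)$}\label{family}

In this section $q$ is even and $n\ge1$. Let $T(a)=a+a^q$ be the trace from $\GF(q^2)$ to $\GF(q)$; its kernel is $\GF(q)$. Let $\tr$ be the trace from $\GF(q)$ to $\GF(2)$; its kernel is $\{t^2+t : t\in\GF(q)\}$. Choose $\varepsilon\in\GF(q^2)$ with $\tr(T(\varepsilon))=1$. On $W=\GF(q^2)^{2n}\times\GF(q^2)^2$ consider the elliptic quadratic form
$$F(x,y,z)=H(x)+y^2+yz+\varepsilon z^2,\qquad H(x)=x_1x_2+\dots+x_{2n-1}x_{2n},$$
with polar form $\beta$. The vector $e=(0,1,0)$ satisfies $F(e)=1$ and $\beta((x,y,z),e)=z$.

On the $\GF(q)$--space $V=\GF(q^2)^{2n}\times\GF(q)^2$, of dimension $4n+2$, put
$$\Phi(x,y,z)=T(H(x))+y^2+yz+T(\varepsilon)z^2 .$$
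The form $T\circ H$ is non--degenerate and vanishes on a subspace of half the dimension, so it is hyperbolic. The binary form in $y,z$ is irreducible. Hence $\Phi$ defines a quadric $\cQ^-(4n+1,q)$. We take $N=\langle(0,1,0)\rangle$, so that $\Sigma$ is the hyperplane $z=0$.

To connect the two forms, let $U=\{w\in W : \beta(w,e)\in\GF(q)\}$ and define
$$\pi:U\longrightarrow V,\qquad (x,y,z)\longmapsto(x,T(y),z).$$
This map is $\GF(q)$--linear and onto, its kernel is $\GF(q)e$, and $\Phi(\pi(w))=T(F(w))$. So the points of $\cX$ are the points $\langle\pi(w)\rangle$ with $w$ in
$$A=\{w\in W : \beta(w,e)=1,\ F(w)\in\GF(q)\}.$$
Each point comes from exactly $q$ vectors $w+te$ of $A$, where $t\in\GF(q)$, and
\begin{equation}\label{shift}
F(w+te)=F(w)+t^2+t .
\end{equation}
Thus $\tr(F(w))$ depends only on the point, and $\cX$ is the disjoint union of the sets
$$\cR_i=\{\langle\pi(w)\rangle : w\in A,\ \tr(F(w))=i\},\qquad i=0,1 .$$

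The isometries of $F$ fixing $e$ preserve $U$, $\GF(q)e$ and $A$. They therefore induce a group $K$ of projectivities of $\PG(V)$ preserving $\cQ^-(4n+1,q)$, $\cQ$, $\cR_0$ and $\cR_1$.

\begin{prop}\label{group}
The group $K$ is isomorphic to ${\rm PSp}(2n,q^2)$, and its orbits on $\cX$ are $\cR_0$ and $\cR_1$. These two sets have the same size.
\end{prop}
\begin{proof}
An isometry of $F$ fixing $e$ induces an element of ${\rm Sp}(2n,q^2)={\rm PSp}(2n,q^2)$ on $e^\perp/\langle e\rangle$, that is, on the coordinate $x$. Every element $S$ of this group arises. Indeed, $H(Sx)+H(x)$ has zero polar form, so it is the square of a linear form $\ell(x)$, and the isometry $(x,y,0)\mapsto(Sx,y+\ell(x),0)$ of $e^\perp$ extends to $W$ by Witt's theorem.

An isometry inducing $S=1$ fixes $e^\perp$ pointwise, because $F(v+ce)=F(v)+c^2$ for $v\in e^\perp$. It therefore has the form $w\mapsto w+c\beta(w,e)e$, where $c^2+c=0$, and acts trivially on $V$. Conversely, an isometry acting trivially on $\PG(V)$ acts on $V$ as a scalar preserving $\Phi$. This scalar is $1$, and so $S=1$. Hence $K\simeq{\rm PSp}(2n,q^2)$.

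By (\ref{shift}), two points of the same $\cR_i$ come from vectors $w,w'\in A$ with $F(w)=F(w')$. Witt's theorem gives an isometry fixing $e$ and sending $w$ to $w'$, so $\cR_i$ is an orbit. Finally, choose $\omega$ with $T(\omega)=1$. Then $\omega^2+\omega$ lies in $\GF(q)$, and it has trace $1$ since $\omega\notin\GF(q)$. So $w\mapsto w+\omega e$ permutes $A$ and changes $\tr(F(w))$, whence $|\cR_0|=|\cR_1|$.
\end{proof}

The next proof does not depend on the group.

\begin{theorem}\label{relhem}
Each generator of $\cQ^-(4n+1,q)$ not contained in $\cQ$ meets each of $\cR_0$ and $\cR_1$ in $q^{2n-1}/2$ points. Thus $\cR_0$ and $\cR_1$ are relative hemisystems admitting ${\rm PSp}(2n,q^2)$.
\end{theorem}
\begin{proof}
Regard such a generator as a $2n$--dimensional subspace of $V$, and let $M$ be its preimage under $\pi$. Then $M$ contains $e$, has dimension $2n+1$ over $\GF(q)$, and is maximal among the $\GF(q)$--subspaces of $U$ on which $F$ takes values in $\GF(q)$. The restriction of $\beta$ to $M$ is an alternating form over $\GF(q)$. Its rank is even, so its radical $M_0$ has odd dimension.

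Suppose that $F$ vanishes on $M_0$, and let $u\in M_0$. For $w\in M$ and $\lambda\in\GF(q^2)$ we have $\beta(\lambda u,e)=0$ and $F(w+\lambda u)=F(w)$. By maximality $\GF(q^2)u\subseteq M$, and so $\GF(q^2)u\subseteq M_0$. Then $M_0$ is a vector space over $\GF(q^2)$ and has even dimension over $\GF(q)$, a contradiction.

Hence $F(u)\ne0$ for some $u\in M_0$. Every element of $\GF(q)$ is a square, so we may scale $u$ to obtain $\tr(F(u))=1$. As $\beta(u,e)=0$, the translation $w\mapsto w+u$ permutes $M\cap A$, and for $w\in M\cap A$
$$\tr(F(w+u))=\tr(F(w))+1 .$$
It therefore exchanges the points of the generator in $\cR_0$ with those in $\cR_1$.
\end{proof}

\begin{remark}
{\rm These are the hemisystems of \cite[Theorem 3.3]{CP}. Indeed, $K$ induces on $\Sigma/N$ the natural group ${\rm Sp}(2n,q^2)$, which preserves the Desarguesian line spread used there. The projectivities preserving the quadric and $\Sigma$ and inducing this group form $K\times\langle\tau\rangle$. Since $K$ is perfect, it is the only copy of ${\rm PSp}(2n,q^2)$ in this product, and so it is the group whose orbits are taken in \cite{CP}. For $n=1$ we obtain the duals of the examples of \cite{PW}.}
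\end{remark}

\section{An application}\label{appl}

Let $q=2$ and $n\ge2$, and keep the notation of Section \ref{family}. Cossidente and Pavese show that collinearity defines a strongly regular graph on $\cR_0$ \cite[Proposition 4.3]{CP}. It has the parameters of the graph $NO^-(2n+1,4)$, whose vertices are the elliptic hyperplane sections of $\cQ(2n,4)$, two of them being adjacent when their intersection is degenerate \cite[Section 3.1.4]{BVM}. For $n=2$ they suggest, on computational evidence, that the two graphs are isomorphic \cite[Remark 4.4]{CP}. Our description confirms this for every $n$. The calculation is close to the one in \cite[Section 3]{NS}.

\begin{prop}
For $q=2$, the collinearity graph on $\cR_0$ is isomorphic to $NO^-(2n+1,4)$.
\end{prop}
\begin{proof}
The points of $\cR_0$ correspond to the pairs $\{w,w+e\}$ with $F(w)=0$ and $\beta(w,e)=1$. These pairs correspond in turn to the two--dimensional hyperbolic subspaces $\langle e,w\rangle$ of $W$ containing $e$. Since $F$ is elliptic, the subspaces $\langle e,w\rangle^\perp$ are exactly the elliptic hyperplanes of the parabolic space $e^\perp$.

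Let $w,w'$ represent distinct points, and put $c=\beta(w,w')$. The two hyperplanes meet in $\langle e,w,w'\rangle^\perp$. The radical of $\beta$ on this subspace equals its radical on $\langle e,w,w'\rangle$, which is spanned by $r=w+w'+ce$. So the intersection is degenerate if and only if $F(r)=0$. Now $F(r)=c+c^2=T(c)$, and $T(c)$ is the value of the polar form of $\Phi$ at $\pi(w),\pi(w')$. It vanishes exactly when the two points are collinear.
\end{proof}

\end{document}
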